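\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\ov}{\overline}

\title{On distillability of states of low rank,\\ product vectors and tropical linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We determine the ranks for which every state on $\C^m\otimes\C^n$ with non-positive partial transpose and with kernel in general position can be distilled from one copy. For $m,n\geq 3$, they are exactly the ranks up to $m+n-2$.

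For arbitrary kernels, we prove that a state which cannot be distilled from one copy has a block triangular form in which each diagonal block lies above this threshold. The rank of the state and the signature of its partial transpose are the sums of those of the blocks. The key point is that two projections of the Segre variety, related by conjugation of one factor, have the same dimension. We prove this by comparing two linear spaces with the same matroid.

As applications, we obtain sharp bounds for the Schmidt rank needed to detect a non-positive partial transpose, and for the rank of a positive partial transpose.

\tableofcontents

\section{Introduction}

This article is about how the rank of a bipartite quantum state constrains its distillability.

Let $V,W$ be Hermitian vector spaces of dimensions $m,n$. By a \emph{state} we mean a non-zero positive semidefinite Hermitian form $\rho$ on $V\otimes W$; normalization plays no role here. We write $r:=\rk\rho$. The state has \emph{full local ranks} if its kernel contains no subspace $x\otimes W$ or $V\otimes y$ with $x,y\neq0$. One can always achieve this by shrinking $V$ and $W$.

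The \emph{partial transpose} of $\rho$ is the Hermitian form on $\ov V\otimes W$ given by
\begin{equation}\label{eq_pt}
\rho^\Gamma(\ov x\otimes y,\ov{x'}\otimes y'):=\rho(x'\otimes y,x\otimes y').
\end{equation}
The state is called \emph{PPT} if $\rho^\Gamma$ is positive semidefinite, and \emph{NPT} otherwise. We put
\begin{equation}
\kappa(\rho):=\min\big\{\rk\tau:\ \tau\in\ov V\otimes W,\ \rho^\Gamma(\tau,\tau)<0\big\},
\end{equation}
where $\rk\tau$ is the tensor (Schmidt) rank, and $\kappa(\rho):=\infty$ for PPT states. By (\ref{eq_pt}), $\kappa(\rho)\geq2$. The state is \emph{one-copy distillable} if $\kappa(\rho)=2$.

M., P. and R. Horodecki \cite{HHH} proved that pure entanglement can be distilled from $\rho$ if and only if some tensor power of $\rho$ is one-copy distillable. For $\min(m,n)\leq2$, every NPT state is one-copy distillable. In higher dimensions this fails, as shown by DiVincenzo--Shor--Smolin--Terhal--Thapliyal \cite{DSSTT} and D\"ur--Cirac--Lewenstein--Bru{\ss} \cite{DCLB}.

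It remains true when the rank is small. Horodecki--Smolin--Terhal--Thapliyal \cite{HSTT} proved distillability for states of full local ranks with $r<\max(m,n)$. Chen--Chen \cite{CC} treated rank three. Chen--Djokovi\'c treated NPT states with $r=\max(m,n)$ in \cite{CD11}, and with $r=4$ in \cite{CD16}. In the latter paper they also found NPT states of rank five on $\C^3\otimes\C^3$ which are not one-copy distillable. These works are special cases of the following problem.

\medskip
\noindent\textbf{Low rank distillability problem.}
Given $m$ and $n$, up to which rank are NPT states one-copy distillable, and what are the exceptions of low rank?
\medskip

To state our first result, consider the variety of product vectors in the kernel,
\begin{equation}
Z(\rho):=\big\{([x],[y])\in\PP(V)\times\PP(W):\ x\otimes y\in\ker\rho\big\}.
\end{equation}
It is cut out of the Segre variety by $r$ hyperplanes. Hence for $r\leq m+n-2$ it is non-empty, and its irreducible components have dimension at least $m+n-2-r$. We call this number the \emph{expected dimension}. By Bertini's theorem, it is the actual dimension for all kernels in a dense Zariski open subset of the Grassmannian.

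\begin{thm}\label{thm_gen}
a) Let $\rho$ be an NPT state of full local ranks with $r\leq m+n-2$. If at least one irreducible component of $Z(\rho)$ has the expected dimension, then $\rho$ is one-copy distillable.

b) Let $m,n\geq3$ and $m+n-1\leq r\leq mn$. Then the manifold of states of rank $r$ has a non-empty open subset consisting of NPT states which are not one-copy distillable.
\end{thm}

\begin{rem}\label{rem_sum}
The hypothesis on $Z(\rho)$ cannot be dropped. Take a state of rank five on $\C^3\otimes\C^3$ as in b), and form its direct sum with the state on $\C\otimes\C$. The result is an NPT state of rank $6=4+4-2$ on $\C^4\otimes\C^4$ which is not one-copy distillable.
\end{rem}

Our main result has no assumption on the kernel. It says that, as in Remark \ref{rem_sum}, all the negativity of an exception comes from blocks of rank above the threshold of Theorem \ref{thm_gen}. For a Hermitian form $b$, we denote by $\ind_\pm b$ its positive and negative indices of inertia.

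\begin{thm}\label{thm_str}
Let $\rho$ be a state of full local ranks which is not one-copy distillable. Then there are orthogonal decompositions
\[
V=V_1\oplus\cdots\oplus V_s,\qquad W=W_1\oplus\cdots\oplus W_s
\]
into non-zero subspaces, of dimensions $m_i$ and $n_i$, such that the restrictions $\rho_i$ of $\rho$ to $V_i\otimes W_i$ satisfy the following.

a) For $i>j$, we have $V_i\otimes W_j\subset\ker\rho$.

b) Each $\rho_i$ has full local ranks, and $\rk\rho_i\geq m_i+n_i-1$.

c) We have $\rk\rho=\sum_i\rk\rho_i$ and $\ind_\pm\rho^\Gamma=\sum_i\ind_\pm\rho_i^\Gamma$.

\noindent In particular, $s\geq m+n-r$, and $\rho$ is PPT if and only if all the $\rho_i$ are PPT.
\end{thm}

In general, $\rho$ is not the direct sum of the $\rho_i$. For instance, a PPT state can be entangled while all its blocks are separable. The content of c) is that the off-diagonal blocks affect neither the rank nor the signature.

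We give two applications. The first determines the least possible rank of a state with prescribed $m$, $n$ and $\kappa\geq3$.

\begin{cor}\label{cor_kappa}
Let $\rho$ be an NPT state of full local ranks with $\kappa(\rho)\geq3$. Then
\begin{equation}\label{eq_kappa}
r\geq\max(m,n)+\kappa(\rho)-1.
\end{equation}
For any $3\leq k\leq\min(m,n)$, equality holds for some such state with $\kappa(\rho)=k$.
\end{cor}

In particular, every NPT state satisfies $\kappa(\rho)\leq\max(2,\lceil r/2\rceil)$. Through Choi's correspondence \cite{Choi}, this says that for $k\geq2$, a completely positive, $k$-copositive map with at most $2k$ Kraus operators is completely copositive. The number $2k$ is optimal.

The second application applies, in particular, to all PPT states.

\begin{cor}\label{cor_birank}
Let $\rho$ be a state of full local ranks which is not one-copy distillable. Then
\begin{equation}\label{eq_birank}
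\rk\rho^\Gamma\leq r+(r-m)(r-n).
\end{equation}
For any $\max(m,n)\leq r\leq m+n-1$, equality holds for some PPT state of full local ranks.
\end{cor}

For $r=m+n-1$, the right-hand side of (\ref{eq_birank}) equals $mn$. So the bound is attained in the whole range where it is non-trivial.

We now compare these statements with earlier work. The closest result is the rank four theorem of Chen--Djokovi\'c \cite{CD16}, which also exploits product vectors in the kernel. It contains the case $m=n=3$ of Theorem \ref{thm_gen}a). The distillability criteria from \cite{HSTT,CC,CD11,CD16} recalled above all follow from Theorem \ref{thm_str} and Corollary \ref{cor_kappa}. For PPT states with $r=\max(m,n)$, inequality (\ref{eq_birank}) follows from the separability theorem of Horodecki--Lewenstein--Vidal--Cirac \cite{HLVC}. The special role of the rank $m+n-2$ for PPT states was pointed out by Leinaas--Myrheim--Sollid \cite{LMS}. It was studied by Chen--Djokovi\'c \cite{CD13}, who proved that $\rk\rho^\Gamma=r$ for extreme PPT states of this rank which are ``good'' in their terminology.

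Our results concern one copy only. We do not decide whether the states of Theorem \ref{thm_gen}b) can be distilled from several copies.

The plan is as follows. In Section \ref{sect_cop}, we describe $Z(\rho)$ and estimate $\rho$ on product vectors. In Section \ref{sect_str}, we prove Theorems \ref{thm_gen}a) and \ref{thm_str}. In Section \ref{sect_opt}, we prove Theorem \ref{thm_gen}b) and both corollaries. Appendix \ref{sect_app} gives a second proof of Theorem \ref{thm_gen}a), by linear algebra.

\medskip
\noindent\textbf{Notation.} Hermitian forms are linear in the first argument, and $\PP(V)$ is the space of lines in $V$. The distance from $x$ to a subspace $L$ is $d(x,L)$. For non-negative functions, $f\lesssim g$ means that $f\leq Cg$ for a constant $C$, and $f\approx g$ means that $f\lesssim g\lesssim f$.

\section{Copositivity and product vectors}\label{sect_cop}

In this section, we translate the condition $\kappa(\rho)\geq3$ into properties of two bilinear maps. Section \ref{sect_null} describes their zeros, and Section \ref{sect_size} describes their size.

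\subsection{Two bilinear maps and their zeros}\label{sect_null}

We call a positive semidefinite form $\rho$ on $V\otimes W$, possibly zero, \emph{$2$-copositive} if $\rho^\Gamma$ is non-negative on tensors of rank at most two. For states, this means that $\rho$ is not one-copy distillable. The property passes to the restriction of $\rho$ to any product of subspaces.

We put $H:=(V\otimes W)/\ker\rho$ and $H':=(\ov V\otimes W)/\ker\rho^\Gamma$. The form $\rho$ induces a scalar product $\langle\cdot,\cdot\rangle$ on $H$. The form $\rho^\Gamma$ induces a non-degenerate, possibly indefinite, form on $H'$. We also fix an auxiliary norm on $H'$. The quotient maps define bilinear maps
\begin{equation}
\phi:V\times W\to H,\qquad \psi:\ov V\times W\to H'.
\end{equation}

For PPT states, the statements about zeros in the next lemma are standard, cf. \cite{HLVC}.

\begin{lem}\label{lem_basic}
Let $\rho$ be $2$-copositive. Then $|\psi(\ov x,y)|\approx|\phi(x,y)|$ on $V\times W$. Moreover,
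\begin{equation}\label{eq_orth}
\phi(x,y)=0\quad\Longrightarrow\quad\phi(V,y)\perp\phi(x,W).
\end{equation}
\end{lem}

\begin{proof}
The form $\rho^\Gamma$ is positive semidefinite on the span of any two product vectors. By the Cauchy--Schwarz inequality and (\ref{eq_pt}),
\begin{equation}\label{eq_cs}
|\langle\phi(x',y),\phi(x,y')\rangle|=|\rho^\Gamma(\ov x\otimes y,\ov{x'}\otimes y')|\leq|\phi(x,y)|\cdot|\phi(x',y')|.
\end{equation}
This gives (\ref{eq_orth}). When $x',y'$ run over bases, the functionals $\rho^\Gamma(\cdot,\ov{x'}\otimes y')$ span the dual of $H'$. So (\ref{eq_cs}) also gives $|\psi|\lesssim|\phi|$. Conversely, $|\phi(x,y)|^2=\rho^\Gamma(\ov x\otimes y,\ov x\otimes y)\lesssim|\psi(\ov x,y)|^2$.
\end{proof}

A pair of subspaces $L\subset V$, $R\subset W$ is a \emph{null pair} if $\phi$ vanishes on $L\times R$. We write $\ann R:=\{x\in V:\phi(x,R)=0\}$, and we define $\ann L\subset W$ in the same way.

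\begin{lem}\label{lem_comp}
Let $\rho$ be $2$-copositive. Then each irreducible component of $Z(\rho)$ has the form $\PP(L)\times\PP(R)$, with $L=\ann R$ and $R=\ann L$.
\end{lem}

\begin{proof}
Parametrize an open piece of the smooth locus of the component by $t\mapsto([x(t)],[y(t)])$, where $x$ and $y$ are holomorphic on a ball. The function $\psi(\ov{x(u)},y(t))$ is antiholomorphic in $u$ and holomorphic in $t$. By Lemma \ref{lem_basic}, it vanishes for $u=t$, so it vanishes identically. By Lemma \ref{lem_basic} again, $\phi(x(u),y(t))=0$ for all $u,t$.

Let $L$ and $R$ be the spans of the values of $x$ and $y$. Then $\PP(L)\times\PP(R)$ is a closed irreducible subset of $Z(\rho)$ which contains the component, so the two coincide. The equalities $L=\ann R$, $R=\ann L$ follow from the maximality of a component.
\end{proof}

We call the finitely many pairs $(L,R)$ from Lemma \ref{lem_comp} the \emph{maximal pairs}.

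\begin{lem}\label{lem_ker}
Let $\rho$ be $2$-copositive.

a) If $R'\subset W$ and $\ann R'$ are both non-zero, then $(\ann R',\ann\ann R')$ is a maximal pair.

b) If $(L,R)$ is a maximal pair, then there are $x_0\in L$ and $y_0\in R$ with $\ker\phi(\cdot,y_0)=L$ and $\ker\phi(x_0,\cdot)=R$.
\end{lem}

\begin{proof}
a) The irreducible set $\PP(\ann R')\times\PP(R')$ lies in a component $\PP(L)\times\PP(R)$. As $R'\subset R$, we have $L\subset\ann R'$. So $L=\ann R'$.

b) By a), for each non-zero $y\in R$ there is a maximal pair $(L',R')$ with $\ker\phi(\cdot,y)=L'\supset L$ and $y\in R'\subset R$. If $L'\neq L$, then $R'\neq R$. So we can take any non-zero $y_0$ outside finitely many proper subspaces of $R$. The choice of $x_0$ is symmetric.
\end{proof}

\subsection{The size of a state on product vectors}\label{sect_size}

Here we show that, up to a bounded factor, $|\phi|$ is determined by the distances to finitely many subspaces.

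A \emph{chain} $\mathfrak c$ is a sequence of null pairs $(L_0,R_0),\ldots,(L_p,R_p)$ such that
\[
V=L_0\supset L_1\supset\cdots\supset L_p,\qquad R_0\subset R_1\subset\cdots\subset R_p=W.
\]
Its \emph{weight} is the function
\begin{equation}
w_{\mathfrak c}(x,y):=\max_{0\leq i<p}\ d(x,L_{i+1})\cdot d(y,R_i),
\end{equation}
with the convention $w_{\mathfrak c}=0$ for $p=0$.

\begin{prop}\label{prop_size}
Let $\rho$ be a $2$-copositive state of full local ranks. Then there is a finite set $\mathcal C$ of chains, in which all inclusions are strict, such that on $V\times W$,
\begin{equation}\label{eq_size}
|\phi(x,y)|\approx\min_{\mathfrak c\in\mathcal C}w_{\mathfrak c}(x,y).
\end{equation}
\end{prop}

\begin{proof}
Given any chain, write $x=x_0+\cdots+x_p$ with $x_i\in L_i\cap L_{i+1}^\perp$ for $i<p$, and $x_p\in L_p$. Then $\phi(x_p,y)=0$. For $i<p$, we have $|x_i|\leq d(x,L_{i+1})$ and $|\phi(x_i,y)|\lesssim|x_i|\,d(y,R_i)$. Hence $|\phi|\lesssim w_{\mathfrak c}$.

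For the converse, we first prove the following claim by induction on $m+n$.

\smallskip
\emph{For any $2$-copositive form, there is $C>0$ such that for any $(x,y)$, some chain satisfies $w_{\mathfrak c}(x,y)\leq C|\phi(x,y)|$.}
\smallskip

If $\phi=0$, we take the chain consisting of $(V,W)$ alone. If $\phi\neq0$ and the local ranks are not full, we apply the induction hypothesis on $(\ann W)^\perp\otimes(\ann V)^\perp$. We then add $\ann W$ to each $L_i$ and $\ann V$ to each $R_i$.

So assume that the local ranks are full. By homogeneity and compactness, it suffices to treat unit vectors $(x,y)$ near a given pair of unit vectors $(x_0,y_0)$. If $\phi(x_0,y_0)\neq0$, the chain $(V,0),(0,W)$ works.

Otherwise, put $L:=\ker\phi(\cdot,y_0)$ and $R:=\ker\phi(x_0,\cdot)$; this need not be a null pair. Write $x=x_L+x^\perp$ and $y=y_R+y^\perp$ for the orthogonal decompositions along $L$ and $R$. As $x_0\in L$, we have
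\begin{equation}\label{eq_three}
\phi(x,y)=\phi(x^\perp,y_0)+\phi(x_0,y^\perp)+\phi(x_L,y_R)+O\big(|x^\perp||y-y_0|+|x-x_0||y^\perp|\big).
\end{equation}
By (\ref{eq_orth}), applied to $(x_0,y_0)$, $(x_L,y_0)$ and $(x_0,y_R)$, the first three terms are pairwise orthogonal. Also, $\phi(\cdot,y_0)$ is injective on $L^\perp$, and $\phi(x_0,\cdot)$ is injective on $R^\perp$. Hence near $(x_0,y_0)$,
\begin{equation}\label{eq_low}
d(x,L)+d(y,R)+|\phi(x_L,y_R)|\lesssim|\phi(x,y)|.
\end{equation}

Since $L\neq V$, the induction hypothesis applies on $L\otimes R$. It gives a chain $\mathfrak c'=(L'_i,R'_i)_i$ there with $w_{\mathfrak c'}(x_L,y_R)\lesssim|\phi(x_L,y_R)|$. Let $\mathfrak c$ be the chain obtained from $\mathfrak c'$ by placing $(V,0)$ before it and $(0,W)$ after it. The first and last terms in $w_{\mathfrak c}(x,y)$ are $d(x,L)$ and $d(y,R)$. The other terms satisfy
\[
d(x,L'_{i+1})\,d(y,R'_i)\leq d(x,L)+d(y,R)+d(x_L,L'_{i+1})\,d(y_R,R'_i).
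\]
Together with (\ref{eq_low}), this proves the claim.

Finally, in any chain we can replace each $(L_i,R_i)$ by $(\ann R_i,\ann\ann R_i)$ and delete repetitions. This enlarges the subspaces, so it does not increase the weight. By Lemma \ref{lem_ker}a), the new chain consists of $(V,0)$, $(0,W)$ and distinct maximal pairs. Its inclusions are strict, and there are only finitely many such chains. We let $\mathcal C$ be the set of them.
\end{proof}

\section{Structure of states which are not one-copy distillable}\label{sect_str}

This section contains the proofs of Theorems \ref{thm_gen}a) and \ref{thm_str}. In Section \ref{sect_main}, we deduce them from two geometric statements, which are then established in Sections \ref{sect_split} and \ref{sect_trop}. Throughout, $\rho$ is a $2$-copositive state of full local ranks.

\subsection{Block triangular form, proofs of Theorems \ref{thm_gen}a), \ref{thm_str}}\label{sect_main}

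We denote by $X(\rho)\subset H$ and $X'(\rho)\subset H'$ the closures of the images of $\phi$ and $\psi$. As the images are constructible, their Zariski and Euclidean closures agree. Both sets are irreducible cones of dimension at most $m+n-1$, and they span $H$ and $H'$.

Let $(L,R)$ be a maximal pair. We denote by $\rho_1$ and $\rho_2$ the restrictions of $\rho$ to $L^\perp\otimes R$ and $L\otimes R^\perp$. They are $2$-copositive states of full local ranks. Indeed, $L\neq V$ because $R\neq0$. If $x\in L^\perp$ and $\phi(x,R)=0$, then $x\in L$, so $x=0$. If $y\in R$ and $\phi(L^\perp,y)=0$, then $\phi(V,y)=0$, so $y=0$. The case of $\rho_2$ is symmetric.

The cones $X(\rho_1)$ and $X(\rho_2)$ are identified with the closures in $H$ of $\phi(V\times R)$ and $\phi(L\times W)$. By (\ref{eq_orth}), they span orthogonal subspaces of $H$. So $X(\rho_1)+X(\rho_2)$ is a closed cone, isomorphic to their product.

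For $x\in V$, $y\in R$, $x'\in L$, $y'\in W$ and $t\neq0$, we have
\begin{equation}\label{eq_limit}
\phi(x+t^{-1}x',y+ty')=\phi(x,y)+\phi(x',y')+t\,\phi(x,y').
\end{equation}
Letting $t\to0$, we get $X(\rho_1)+X(\rho_2)\subset X(\rho)$. We say that the maximal pair is \emph{splitting} if equality holds.

Our argument has two steps. The first produces a splitting pair when the dimension of $X(\rho)$ is not maximal.

\begin{thm}\label{thm_split}
If $\dim X(\rho)\leq m+n-2$, then some maximal pair is splitting.
\end{thm}

The second allows us to transfer the splitting to the partial transpose.

\begin{thm}\label{thm_dim}
We have $\dim X'(\rho)=\dim X(\rho)$.
\end{thm}

\begin{cor}\label{cor_add}
For a splitting pair, we have
\[
\rk\rho=\rk\rho_1+\rk\rho_2,\qquad\ind_\pm\rho^\Gamma=\ind_\pm\rho_1^\Gamma+\ind_\pm\rho_2^\Gamma.
\]
\end{cor}

\begin{proof}
The first identity holds because $X(\rho)$ spans $H$.

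For the second, let $S\subset H'$ be the image of $(\ov{L^\perp}\otimes R)\oplus(\ov L\otimes R^\perp)$. These two summands are orthogonal for $\rho^\Gamma$, by (\ref{eq_pt}) and the inclusion $L\otimes R\subset\ker\rho$. Hence the form on $S$ pulls back to $\rho_1^\Gamma\oplus\rho_2^\Gamma$, and the kernel of the map to $S$ lies in the kernel of this form. We obtain a linear surjection
\[
\pi:S\to H'_1\oplus H'_2,
\]
which preserves the Hermitian forms. Here $H'_i$ is the space $H'$ associated with $\rho_i$.

Let $Y\subset S$ be the closure of the set of sums $\psi(\ov x,y)+\psi(\ov{x'},y')$, for $(x,y)\in L^\perp\times R$ and $(x',y')\in L\times R^\perp$. By Lemma \ref{lem_basic}, $\psi$ vanishes on $\ov L\times R$. So (\ref{eq_limit}), with $t$ real, also holds for $\psi$, and therefore $Y\subset X'(\rho)$.

The set $\pi(Y)$ is dense in $X'(\rho_1)\times X'(\rho_2)$. Applying Theorem \ref{thm_dim} to $\rho_1$, $\rho_2$ and $\rho$, we get
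\[
\dim Y\geq\dim X(\rho_1)+\dim X(\rho_2)=\dim X(\rho)=\dim X'(\rho).
\]
As $X'(\rho)$ is irreducible, $Y=X'(\rho)$, and so $S=H'$. The form on $H'$ is non-degenerate, so $\pi$ is injective. Thus $\pi$ is an isometry from $H'$ onto $H'_1\oplus H'_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_str}]
We use induction on $m+n$. If $\dim X(\rho)=m+n-1$, then $r\geq m+n-1$, and we take $s=1$.

Otherwise, Theorem \ref{thm_split} gives a splitting pair $(L,R)$. We apply the induction hypothesis on $L^\perp\otimes R$ and on $L\otimes R^\perp$, and we list the blocks of the first before those of the second. Then a) holds since $L\otimes R\subset\ker\rho$, b) holds by induction, and c) follows from Corollary \ref{cor_add}. Finally, b) and c) give $r\geq m+n-s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gen}a)]
We assume that $\rho$ is $2$-copositive and prove that it is PPT. A component of the expected dimension corresponds to a maximal pair with
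\begin{equation}\label{eq_exp}
\dim L^\perp+\dim R^\perp=r.
\end{equation}
Take $x_0,y_0$ as in Lemma \ref{lem_ker}b). The subspaces $\phi(V,y_0)\subset X(\rho_1)$ and $\phi(x_0,W)\subset X(\rho_2)$ have dimensions $\dim L^\perp$ and $\dim R^\perp$. By (\ref{eq_exp}) and orthogonality, both inclusions are equalities and $X(\rho_1)+X(\rho_2)=H$. So the pair is splitting.

By Theorem \ref{thm_dim}, $\dim X'(\rho_1)=\dim L^\perp$. By Lemma \ref{lem_basic} for $\rho_1$, the classes of $\ov x\otimes y_0$, $x\in L^\perp$, form a linear subspace of $X'(\rho_1)$ of the same dimension. This subspace is therefore $X'(\rho_1)$, and hence all of $H'_1$. So every vector of $H'_1$ is the class of a product vector, and $\rho_1$ is PPT. In the same way, $\rho_2$ is PPT. By Corollary \ref{cor_add}, $\rho$ is PPT.
\end{proof}

\subsection{Existence of a splitting pair, a proof of Theorem \ref{thm_split}}\label{sect_split}

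The idea is to follow a fibre of $\phi$ until it reaches $Z(\rho)$.

Let $h\neq0$ be in the image of $\phi$. The morphism
\[
\big(\PP(V)\times\PP(W)\big)\setminus Z(\rho)\to\PP(X(\rho))
\]
has a source of dimension $m+n-2$ and a target of smaller dimension. So its fibre over $[h]$ contains an irreducible curve. Let $C$ be the closure of this curve in $\PP(V)\times\PP(W)$.

Over $C$, the map $\phi$ takes values in $\C h$. Hence it defines a section of the ample line bundle $\mathcal O(1,1)|_C$, which has to vanish at some point $([x_0],[y_0])$. We obtain a sequence $(x_j,y_j)\to(x_0,y_0)$ with $\phi(x_j,y_j)\in\C^*h$ and $\phi(x_0,y_0)=0$.

Put $L:=\ker\phi(\cdot,y_0)$ and $R:=\ann L$. By Lemma \ref{lem_ker}a), this is a maximal pair, and $y_0\in R$. Write $x_j=x'_j+x''_j$ with $x'_j\in L^\perp$ and $x''_j\in L$. Then
\begin{equation}\label{eq_seq}
\phi(x_j,y_j)=\phi(x'_j,y_0)+\phi(x''_j,y_j)+\phi(x'_j,y_j-y_0).
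\end{equation}
The first two terms lie in $X(\rho_1)$ and $X(\rho_2)$, so they are orthogonal. As $|x'_j|\lesssim|\phi(x'_j,y_0)|$, the third term is negligible compared with their sum. Rescaling (\ref{eq_seq}) so that its left-hand side equals $h$, we see that $h$ lies in the closed cone $X(\rho_1)+X(\rho_2)$.

Thus $X(\rho)$ is the union of the cones $X(\rho_1)+X(\rho_2)$ over the finitely many maximal pairs. Being irreducible, it equals one of them. \qed

\subsection{Conjugation of one factor, a proof of Theorem \ref{thm_dim}}\label{sect_trop}

We will express both dimensions through the same intersection numbers on a toric variety.

We first recall two facts from tropical geometry. Let $T:=(\C^*)^N$. Let $\Lambda\subset\C^N$ be a linear subspace of dimension $d$, not contained in any coordinate hyperplane, and put $U:=\Lambda\cap T$.

\begin{itemize}
\item[(T1)] The tropicalization of $U$ is the Bergman fan of the matroid of the coordinate functions on $\Lambda$, with all multiplicities equal to one. See Ardila--Klivans \cite{AK} and Maclagan--Sturmfels \cite[\S\S4.1--4.2]{MS}.

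\item[(T2)] Let $\Sigma$ be a smooth complete fan in $\R^N$ such that the tropicalization of $U$ is a union of cones of $\Sigma$. Let $\ov U$ be the closure of $U$ in the toric variety $P_\Sigma$. For a cone $\sigma\in\Sigma$ of dimension $d$, the intersection number of $\ov U$ with the corresponding orbit closure is the multiplicity of $\sigma$ in the tropicalization. It is zero if $\sigma$ is not contained in the tropicalization. See Sturmfels--Tevelev \cite{ST} and \cite[\S6.7]{MS}.
\end{itemize}

The classes of orbit closures span the cohomology of $P_\Sigma$. Hence, for such a fan $\Sigma$, the homology class of $\ov U$ depends only on the matroid.

\begin{proof}[Proof of Theorem \ref{thm_dim}]
Let $\mathcal C$ be as in Proposition \ref{prop_size}. Choose non-zero linear forms $f_1,\ldots,f_A$ spanning $V^*$ such that every subspace $L_i$ occurring in $\mathcal C$ is the common zero set of some of them. Choose $g_1,\ldots,g_B\in W^*$ in the same way for the subspaces $R_i$.

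Put $N:=A+B$ and $d:=m+n$, and consider the complex linear embeddings
\begin{align*}
V\oplus W&\to\C^N,&(x,y)&\mapsto z=\big(f_1(x),\ldots,f_A(x),g_1(y),\ldots,g_B(y)\big),\\
\ov V\oplus W&\to\C^N,&(\ov x,y)&\mapsto z=\big(\ov{f_1(x)},\ldots,\ov{f_A(x)},g_1(y),\ldots,g_B(y)\big).
\end{align*}
Let $U$ and $U'$ be the intersections of their images with $T$. Conjugation preserves linear dependence. So in both cases the matroid is the direct sum of the matroids of $(f_a)$ and $(g_b)$. We view $\phi$ and $\psi$ as regular maps on $U$ and $U'$.

Define a continuous piecewise linear function on $\R^N$ by
\[
\Phi(u):=\min_{\mathfrak c\in\mathcal C}\ \max_{i}\Big(\max_{a:\,f_a|_{L_{i+1}}=0}u_a+\max_{b:\,g_b|_{R_i}=0}u_{A+b}\Big).
\]
The distance $d(x,L_{i+1})$ is comparable to the maximum of $|f_a(x)|$ over the forms vanishing on $L_{i+1}$, and similarly for $d(y,R_i)$. Write $\log|z|:=(\log|z_1|,\ldots,\log|z_N|)$. By Proposition \ref{prop_size} and Lemma \ref{lem_basic},
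\begin{equation}\label{eq_trop}
\log|\phi|=\Phi(\log|z|)+O(1)\ \text{ on }U,\qquad\log|\psi|=\Phi(\log|z|)+O(1)\ \text{ on }U'.
\end{equation}

Choose a smooth projective fan $\Sigma$ such that the common Bergman fan is a union of its cones, and $\Phi$ is linear on $-\sigma$ for every $\sigma\in\Sigma$. It exists: take a smooth projective refinement of the fan of a sufficiently large rational hyperplane arrangement.

For each maximal cone $\sigma$, we have $\Phi=\langle\mu_\sigma,\cdot\rangle$ on $-\sigma$, for some $\mu_\sigma\in\mathbb Z^N$. These linear functions agree on common faces. So the characters $z^{\mu_\sigma}$ are local generators of a line bundle $D$ on $P_\Sigma$.

Let $P_\sigma\simeq\C^N$ be the affine chart of a maximal cone $\sigma$. When $z\in T$ stays in a compact subset of $P_\sigma$, the vector $\log|z|$ stays at bounded distance from $-\sigma$. As $\Phi$ is Lipschitz, (\ref{eq_trop}) gives $|z^{-\mu_\sigma}\phi|\approx1$ on the intersection of $U$ with any compact subset of $P_\sigma$.

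Let $\nu:\widetilde U\to\ov U$ be the normalization of the closure of $U$ in $P_\Sigma$. A locally bounded rational function on a normal variety is regular. So $z^{-\mu_\sigma}\phi$ extends to a regular map $\nu^{-1}(P_\sigma)\to H\setminus\{0\}$. These maps define a morphism $\widetilde U\to\PP(H)$ with image $\PP(X(\rho))$, under which $\mathcal O(1)$ pulls back to $\nu^*D$.

Fix an ample line bundle $E$ on $P_\Sigma$. Then $\nu^*E$ is ample, and the projection formula gives
\begin{equation}\label{eq_numdim}
\dim X(\rho)-1=\max\big\{k:\ c_1(D)^k\cdot c_1(E)^{d-k}\cdot[\ov U]\neq0\big\}.
\end{equation}
By (\ref{eq_trop}), the same argument applies to $\psi$ with the same line bundle $D$. It shows that $\dim X'(\rho)-1$ is given by (\ref{eq_numdim}) with $[\ov{U'}]$ in place of $[\ov U]$. By (T1) and (T2), $[\ov{U'}]=[\ov U]$, which finishes the proof.
\end{proof}

\section{Optimality of the threshold and rank inequalities}\label{sect_opt}

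We now show that our bounds cannot be improved. All the examples come from one family of states, described in Section \ref{sect_hankel}. The corollaries are proved in Section \ref{sect_cor}.

\subsection{States of rank $m+n-1$, a proof of Theorem \ref{thm_gen}b)}\label{sect_hankel}

We use states whose partial transpose is a direct sum of Hankel matrices. This mechanism is well known, see Rutkowski--Banacki--Marciniak \cite{RBM}.

We may assume that $m\leq n$. Let $e_0,\ldots,e_{m-1}$ and $e'_0,\ldots,e'_{n-1}$ be bases of $V$ and $W$. For $0\leq\epsilon<1$, put $c_0:=1-\epsilon$ and $c_l:=l!$ for $l\geq1$. Define
\[
\sigma_\epsilon(\tau,\tau):=\sum_{l=0}^{m+n-2}c_l\,\Big|\sum_{i+j=l}\tau_{ij}\Big|^2,\qquad\tau=\sum\tau_{ij}\,e_i\otimes e'_j.
\]
This state has rank $m+n-1$. It has full local ranks, since a product of non-zero polynomials is non-zero.

\begin{lem}\label{lem_hankel}
The form $\sigma_0^\Gamma$ is positive definite. If $m\geq2$ and $\epsilon>1/m$ is close enough to $1/m$, then $\kappa(\sigma_\epsilon)=m$, and $\sigma_\epsilon^\Gamma$ is strictly positive on non-zero tensors of rank less than $m$.
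\end{lem}

\begin{proof}
For $\tau=\sum\tau_{ij}\,\ov{e_i}\otimes e'_j$ and $-m<q<n$, put $p_q(t):=\sum_i\tau_{i,i+q}t^i$. For $q<0$, this polynomial is divisible by $t^{-q}$. From (\ref{eq_pt}) and $l!=\int_0^\infty t^le^{-t}dt$, we get
\begin{equation}\label{eq_hankel}
\sigma_\epsilon^\Gamma(\tau,\tau)=\sum_q\int_0^\infty|p_q(t)|^2\,t^qe^{-t}\,dt-\epsilon\,|p_0(0)|^2.
\end{equation}
This proves the first assertion.

The Laguerre polynomials $\ell_k(t)=\sum_i\binom ki(-t)^i/i!$ are orthonormal for $e^{-t}dt$ and satisfy $\ell_k(0)=1$. As $\deg p_0<m$, the Cauchy--Schwarz inequality gives
\[
|p_0(0)|^2\leq m\int_0^\infty|p_0(t)|^2e^{-t}dt.
\]
Equality holds exactly for the multiples of $\ell_0+\cdots+\ell_{m-1}$, and all $m$ coefficients of this polynomial are non-zero.

So $\sigma_{1/m}^\Gamma$ is positive semidefinite, and its kernel is spanned by a tensor of rank $m$. By (\ref{eq_hankel}), this tensor is negative for $\sigma_\epsilon^\Gamma$ whenever $\epsilon>1/m$. On the compact set of unit tensors of rank less than $m$, the form $\sigma_{1/m}^\Gamma$ is strictly positive. The same then holds for nearby $\epsilon$.
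\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gen}b)]
Consider the Hermitian forms whose partial transpose takes a negative value, but is strictly positive on non-zero tensors of rank at most two. They form an open set. Since $m\geq3$, Lemma \ref{lem_hankel} shows that this set contains a state of rank $m+n-1$. Such a state is a limit of states of any rank $r$ with $m+n-1\leq r\leq mn$.
\end{proof}

\subsection{Sharp rank inequalities, proofs of Corollaries \ref{cor_kappa}, \ref{cor_birank}}\label{sect_cor}

We use the decomposition from Theorem \ref{thm_str}. By its parts b) and c),
\begin{equation}\label{eq_defects}
\sum_i(n_i-1)\leq r-m,\qquad\sum_i(m_i-1)\leq r-n.
\end{equation}

For the examples, we use direct sums with the state on $\C\otimes\C$. Each such sum raises $m$, $n$, $\rk\rho$ and $\rk\rho^\Gamma$ by one. It keeps the local ranks full and does not change $\kappa$.

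\begin{proof}[Proof of Corollary \ref{cor_kappa}]
By Theorem \ref{thm_str}c), some block $\rho_i$ is NPT. So $\kappa(\rho)\leq\min(m_i,n_i)$, and (\ref{eq_kappa}) follows from (\ref{eq_defects}).

Now let $3\leq k\leq m\leq n$. Lemma \ref{lem_hankel} gives a state on $\C^k\otimes\C^{n-m+k}$ with $\kappa=k$ and rank $n-m+2k-1$. After $m-k$ direct sums, we get a state on $\C^m\otimes\C^n$ with $\kappa=k$ and rank $n+k-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_birank}]
By Theorem \ref{thm_str}b), we have
\[
\rk\rho_i^\Gamma\leq m_in_i\leq\rk\rho_i+(m_i-1)(n_i-1).
\]
Summing over $i$ and using Theorem \ref{thm_str}c) and (\ref{eq_defects}), we obtain (\ref{eq_birank}).

For equality, take $\sigma_0$ on $\C^{r-n+1}\otimes\C^{r-m+1}$ and perform $m+n-1-r$ direct sums. This gives a PPT state of rank $r$ on $\C^m\otimes\C^n$. By Lemma \ref{lem_hankel}, its partial transpose has rank
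\[
(r-n+1)(r-m+1)+m+n-1-r=r+(r-m)(r-n).\qedhere
\]
\end{proof}

\appendix
\section{A linear algebra proof of Theorem \ref{thm_gen}a)}\label{sect_app}

When $Z(\rho)$ has a component of the expected dimension, we can avoid Section \ref{sect_str} and write $\rho^\Gamma$ explicitly as a sum of squares.

Let $\rho$ be $2$-copositive. Let $(L,R)$ be a maximal pair satisfying (\ref{eq_exp}), and take $x_0,y_0$ as in Lemma \ref{lem_ker}b). By (\ref{eq_orth}) and (\ref{eq_exp}), the maps $\phi(\cdot,y_0)$ and $\phi(x_0,\cdot)$ identify $H$ with an orthogonal sum $V/L\oplus W/R$. We give the two quotients the scalar products induced from $H$, and denote the classes of $x,y$ by $\dot x,\dot y$. By (\ref{eq_orth}),
\[
\phi(x,y)=(B_y\dot x,\ C_x\dot y),
\]
where $B_y\in\operatorname{End}(V/L)$ depends linearly on $y$, and $C_x\in\operatorname{End}(W/R)$ depends linearly on $x$.

Fix $x,y$. Choose $x',y'$ with classes $-B_y^*\dot x$ and $-C_x^*\dot y$, and put
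\[
\tau:=\ov x\otimes y+\ov{x'}\otimes y_0+\ov{x_0}\otimes y'.
\]
By Lemma \ref{lem_basic}, $\ov{x_0}\otimes y_0\in\ker\rho^\Gamma$. Modulo this vector, $\tau$ is the limit, as $t\to0$, of the tensors
\[
\ov x\otimes y+(\ov{x'}+t^{-1}\ov{x_0})\otimes(y_0+ty'),
\]
which have rank at most two. Hence $\rho^\Gamma(\tau,\tau)\geq0$. Expanding by (\ref{eq_pt}), we obtain
\begin{equation}\label{eq_app}
0\leq\rho^\Gamma(\tau,\tau)=|B_y\dot x|^2-|B_y^*\dot x|^2+|C_x\dot y|^2-|C_x^*\dot y|^2.
\end{equation}

Now let $x,y$ be independent non-degenerate Gaussian vectors such that $\dot x$ and $\dot y$ are standard. An operator and its adjoint have the same Hilbert--Schmidt norm, so the right-hand side of (\ref{eq_app}) has mean zero. Being continuous and non-negative, it vanishes identically. Therefore
\[
\rho^\Gamma(\ov x\otimes y,\ov x\otimes y)=|\phi(x,y)|^2=\big|\ov{B_y^*\dot x}\big|^2+\big|C_x^*\dot y\big|^2.
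\]
Both $\ov{B_y^*\dot x}$ and $C_x^*\dot y$ are bilinear on $\ov V\times W$. A Hermitian form on $\ov V\otimes W$ is determined by its values on product vectors, so $\rho^\Gamma$ is positive semidefinite. \qed

\end{document}
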